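# An explicit formula for the Beltrami equation on a domain, and a short proof of Prats' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p>2$ and let $\Omega$ be a bounded Lipschitz domain whose unit normal lies in $B^{n-1/p}_{p,p}(\partial\Omega)$. Prats proved that a Beltrami coefficient $\mu\in W^{n,p}(\Omega)$ supported in $\overline\Omega$ has its principal solution in $W^{n+1,p}(\Omega)$. We give a short proof. One integration by parts yields an exact formula for the gradient of a solution, and the theorem follows from this formula by induction. The Sobolev boundedness of the Beurling transform on $\Omega$, an input to the original proof, comes out as a corollary.

## 1. Introduction

Let $\Omega\subset\mathbb C$ be a bounded Lipschitz domain, and regard its outward unit normal $N$ as a complex number. As in [P2], $N\in B^{s}_{p,p}(\partial\Omega)$ means that $N\circ\gamma$ is locally in $B^s_{p,p}(\mathbb R)$, where $\gamma$ is the periodic arc-length parametrization of any boundary curve.

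For compactly supported $\mu$ with $\|\mu\|_\infty<1$, the *principal solution* is the homeomorphism $f\in W^{1,2}_{\rm loc}(\mathbb C)$ with
$$\bar\partial f=\mu\,\partial f,\qquad f(z)=z+O(1/z)\quad\text{as } z\to\infty .$$
We write $S$ for the Beurling transform and $S_\Omega h=\chi_\Omega S(\chi_\Omega h)$.

**Theorem** (Prats [P2, Theorem 1.1]). *Let $n\ge1$ be an integer and $2<p<\infty$. Let $\Omega$ be a bounded Lipschitz domain with $N\in B^{n-1/p}_{p,p}(\partial\Omega)$. Let $\mu\in W^{n,p}(\Omega)$ satisfy $\|\mu\|_\infty<1$ and $\operatorname{supp}\mu\subset\overline\Omega$. Then the principal solution $f$ belongs to $W^{n+1,p}(\Omega)$.*

### Previous work

For $C^{1,\varepsilon}$ domains, Mateu, Orobitg and Verdera [MOV] treated Hölder coefficients and showed that $f$ is bi-Lipschitz. Cruz, Mateu and Orobitg [CMO] treated Sobolev smoothness below $\varepsilon$. The Besov condition on $N$ comes from Cruz and Tolsa [CT].

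Prats' proof follows the Fredholm scheme of Iwaniec [I]. It has three substantial parts:

1. Bounds on $W^{n,p}(\Omega)$ for all the truncated iterates $(S^j)_\Omega$, with subexponential growth in $j$. These occupy the paper [P1], which uses the $T(P)$ theorem of [PT].
2. Compactness of the commutator $[\mu,S_\Omega]$.
3. Compactness of the operators $\chi_\Omega S\chi_{\Omega^c}S^{j}\chi_\Omega$.

Astala, Prats and Saksman [APS] later proved global regularity for quasiconformal maps between two domains that are *both* assumed regular. They also treated principal solutions for smoothness below $1$.

For $n=1$, Di Plinio, Green and Wick [DGW] estimated $(I-\mu S_\Omega)^{-1}$ without compactness, using weighted $T(1)$ theorems. Their bound involves the Besov character of $f(\Omega)$, whose finiteness they deduce from Prats' theorem. I know of no proof of the full theorem other than the original one.

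### What is new

The contribution is the proof, and the formula behind it (Lemma 3). Extend $-\overline N^{\,2}$ to a function $\kappa\in W^{n,p}(\Omega)$. On $\partial\Omega$, the operator $\partial+\kappa\bar\partial$ is a multiple of the tangential derivative. So although $\partial f$ and $\bar\partial f$ jump across $\partial\Omega$, the combination $\partial f+\kappa\bar\partial f$ should not. We show that in fact
$$(1+\kappa\mu)\,\partial f=e^{\sigma},$$
where $\sigma$ is continuous on $\mathbb C$ and solves a Beltrami equation with an explicit right-hand side in $W^{n-1,p}(\Omega)$. A similar formula holds for the inhomogeneous equation, and this allows an induction on the order of smoothness.

None of the three parts above is needed. The proof uses no Fredholm theory, Whitney cubes or weights, and its only singular integral estimates are the classical ones for $S$ on $L^r(\mathbb C)$.

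Several of the ideas are classical:

- The substitution $\partial f=e^\sigma$, for coefficients without a jump, is in Ahlfors [A, Chapter V].
- Applying Green's formula to $S$ on a domain goes back to Vekua [V, Chapter I].
- Differentiating along a field tangent to an interface is familiar from transmission problems and from vortex patches [C].
- The change of variables in Lemma 4 is the one used by Astala, Iwaniec and Saksman [AIS].

## 2. Standard facts

We assume the hypotheses of the Theorem throughout. Functions defined on $\Omega$ are extended by zero. Their derivatives are taken in $\Omega$ and then extended by zero. Note that $\partial\Omega$ has zero area.

Besides Green's formula and changes of variables in Sobolev spaces, we use four textbook facts.

**(A) Products** [AF, Chapter 4]. Let $r>2$ and $j\ge1$. Then $W^{j,r}(\Omega)\subset C(\overline\Omega)$, and multiplication $W^{j,r}(\Omega)\times W^{i,r}(\Omega)\to W^{i,r}(\Omega)$ is bounded for $0\le i\le j$. If $u\in W^{j,r}(\Omega)$, then $e^u\in W^{j,r}(\Omega)$. The same holds for $1/u$ when $\inf|u|>0$.

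**(B) Traces on a line** [T, §§2.7.1–2.7.2]. For $p>2$, every function in $B^{n-1/p}_{p,p}(\mathbb R)$ is of class $C^{n-1}$ and is the restriction to $\mathbb R$ of a function in $W^{n,p}(\mathbb C)$.

**(C) The Cauchy and Beurling transforms** [AIM, Chapter 4]. The operator $S$ is bounded on $L^r(\mathbb C)$ for $1<r<\infty$, and its norm $\|S\|_r$ tends to $1$ as $r\to2$. Let $h\in L^r(\mathbb C)$ have compact support, with $r>2$. Then $\mathcal Ch=\frac1{\pi z}*h$ is continuous, lies in $W^{1,r}_{\rm loc}(\mathbb C)$, and satisfies
$$\bar\partial\,\mathcal Ch=h,\qquad \partial\,\mathcal Ch=Sh .$$
Both $\mathcal Ch$ and $Sh$ vanish at infinity.

**(D) The measurable Riemann mapping theorem** [AIM, Chapters 3 and 5]. The principal solution is $f=z+\mathcal C\sum_{j\ge0}(\mu S)^j\mu$. Its inverse is quasiconformal, so $f^{-1}\in W^{1,2}_{\rm loc}(\mathbb C)$.

Fix $q\in(2,p]$ with $\|\mu\|_\infty\|S\|_q<1$. For $u\in L^1_{\rm loc}(\mathbb C)$ and $h\in L^q(\Omega)$, Weyl's lemma and Liouville's theorem give
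$$\bar\partial u=h\ \text{ in }\mathcal D'(\mathbb C),\quad u(\infty)=c\qquad\Longrightarrow\qquad u=c+\mathcal Ch. \tag{1}$$

The operator $I-\mu S$ is invertible on $L^q(\Omega)$ by the Neumann series. Put
$$L=\bar\partial-\mu\partial,\qquad Rg=\mathcal C(I-\mu S)^{-1}g\quad\text{for } g\in L^q(\Omega).$$
Then $f=z+R\mu$, and Hölder's inequality gives
$$\|Rg\|_{L^\infty(\mathbb C)}\le C\|g\|_{L^q(\Omega)}. \tag{2}$$

The function $Rg$ is the *unique* $u\in W^{1,q}_{\rm loc}(\mathbb C)$ with $Lu=g$ and $u(\infty)=0$. Indeed, for any such $u$, the function $h=\bar\partial u$ vanishes off $\Omega$. So $u=\mathcal Ch$ by (1), and then $h-\mu Sh=g$.

## 3. The proof

### Step 1. Extending the normal

This is the only step that uses the Besov hypothesis.

**Lemma 1.** *There is $\kappa\in W^{n,p}(\Omega)$ with $|\kappa|\le1$ in $\Omega$ and $\overline N+\kappa N=0$ on $\partial\Omega$.*

*Proof.* Since $\gamma'=\pm iN\circ\gamma$, fact (B) shows that $\gamma\in C^n$. Fix $s_0\in\mathbb R$. Near $s_0$, the map
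$$\Psi(s+it)=\gamma(s)+tN(\gamma(s_0))$$
is a $C^n$ diffeomorphism under which $\mathbb R$ corresponds to $\partial\Omega$. By (B), some $F\in W^{n,p}(\mathbb C)$ equals $N\circ\gamma$ on $\mathbb R$ near $s_0$. Then $F\circ\Psi^{-1}$ is a $W^{n,p}$ extension of $N$ to a neighbourhood of $\gamma(s_0)$.

A partition of unity now gives $V\in W^{n,p}(\Omega)$ with $V=N$ on $\partial\Omega$. By (A), the function
$$\kappa=-\frac{2\,\overline V^{\,2}}{1+|V|^4}$$
has the required properties. ∎

### Step 2. Integration by parts

For $h\in W^{1,q}(\Omega)$, define
$$Dh=\partial h+\bar\partial(\kappa h)\in L^q(\Omega).$$

**Lemma 2.** *If $h\in W^{1,q}(\Omega)$, then $Sh+\kappa h=\mathcal C(Dh)$ a.e. in $\mathbb C$.*

*Proof.* Let $\varphi\in C_c^\infty(\mathbb C)$. By Green's formula and Lemma 1,
$$\int_\Omega\big(\varphi\,Dh+h\,\partial\varphi+\kappa h\,\bar\partial\varphi\big)
=\int_\Omega\big(\partial(h\varphi)+\bar\partial(\kappa h\varphi)\big)
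=\frac12\int_{\partial\Omega}(\overline N+\kappa N)\,h\varphi\,ds=0 .$$
By (C), $\int_\Omega h\,\partial\varphi=\int_{\mathbb C}Sh\,\bar\partial\varphi$. Hence $\bar\partial(Sh+\kappa h)=Dh$ in $\mathcal D'(\mathbb C)$. Since $Sh+\kappa h$ vanishes at infinity, (1) applies. ∎

### Step 3. The formula

Let $m=1+\kappa\mu$. Then $m=1$ off $\Omega$, and $1-\|\mu\|_\infty\le|m|\le1+\|\mu\|_\infty$. By (A), both $m$ and $1/m$ lie in $W^{n,p}(\Omega)$. Define
$$Eg=m\,D(g/m)\quad\text{for } g\in W^{1,q}(\Omega),\qquad\qquad \sigma=R(E\mu).$$
For $g,w\in W^{1,q}(\Omega)$, the product rule gives
$$E(gw)=w\,Eg+g\,(\partial w+\kappa\,\bar\partial w). \tag{3}$$

**Lemma 3.** *Let $c\in\mathbb C$ and $g\in W^{1,q}(\Omega)$, and put*
$$u=cf+Rg,\qquad w=e^{\sigma}\big(c+R(e^{-\sigma}Eg)\big).$$
*Then, a.e. in $\mathbb C$,*
$$\partial u=\frac{w-\kappa g}{m},\qquad \bar\partial u=\frac{\mu w+g}{m}. \tag{4}$$

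*Proof.* We have $w\in W^{1,q}_{\rm loc}(\mathbb C)$ and $w(\infty)=c$. Since $L\sigma=E\mu$, the product rule gives
$$Lw=w\,E\mu+Eg. \tag{5}$$
Set $h=(\mu w+g)/m\in W^{1,q}(\Omega)$. By (3) and (5), in $\Omega$ we have
$$m\,Dh=E(\mu w)+Eg=\mu(\partial w+\kappa\,\bar\partial w)+Lw=m\,\bar\partial w .$$
Off $\Omega$, (5) says that $\bar\partial w=0$. Thus $\bar\partial w=Dh$ in the whole plane. By (1) and Lemma 2,
$$w=c+Sh+\kappa h. \tag{6}$$

Substituting (6) into $(1+\kappa\mu)h=\mu w+g$ gives
$$h-\mu Sh=c\mu+g.$$
Therefore $u=cz+R(c\mu+g)=cz+\mathcal Ch$. It follows that $\bar\partial u=h$ and, by (6), that $\partial u=c+Sh=w-\kappa h=(w-\kappa g)/m$. ∎

### Step 4. The base case

**Lemma 4.** *The map $f$ is bi-Lipschitz, and $R:L^p(\Omega)\to W^{1,p}(\Omega)$ is bounded.*

*Proof.* Lemma 3 with $c=1$ and $g=0$ gives $\partial f=e^\sigma/m$, and $\sigma$ is bounded by (2). So, almost everywhere,
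$$\Lambda^{-1}\le|\partial f|-|\bar\partial f|\le|\partial f|+|\bar\partial f|\le\Lambda,
\qquad\text{where}\quad \Lambda=\frac{1+\|\mu\|_\infty}{1-\|\mu\|_\infty}\,e^{\|\sigma\|_\infty}.$$
The upper bound makes $f$ $\Lambda$-Lipschitz. In particular, $f$ maps null sets to null sets. The lower bound then shows that the differential of $f^{-1}$ has norm at most $\Lambda$ almost everywhere. Since $f^{-1}\in W^{1,2}_{\rm loc}$, it is $\Lambda$-Lipschitz too.

Given $g\in L^p(\Omega)$, define a compactly supported $G\in L^p(\mathbb C)$ by
$$(1-|\mu|^2)\,\overline{\partial f}\;(G\circ f)=g,$$
and let $u=(\mathcal CG)\circ f$. Since $f$ is bi-Lipschitz, $u\in W^{1,p}_{\rm loc}(\mathbb C)$ and $u(\infty)=0$. We have $Lf=0$ and $L\bar f=(1-|\mu|^2)\overline{\partial f}$, so the chain rule gives
$$Lu=\big((SG)\circ f\big)\,Lf+(G\circ f)\,L\bar f=g .$$
By uniqueness, $u=Rg$. Changing variables and using the boundedness of $S$ on $L^p(\mathbb C)$, we get
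$$\|\nabla Rg\|_{L^p(\mathbb C)}\le C_p\Lambda^{1+2/p}\|G\|_{L^p(\mathbb C)}\le C_p\Lambda^{2+4/p}\|g\|_{L^p(\Omega)}. \tag{7}$$
Together with (2), this proves the lemma. ∎

### Step 5. Induction

*Proof of the Theorem.* We show that
$$R:W^{j,p}(\Omega)\to W^{j+1,p}(\Omega)\quad\text{is bounded for }0\le j\le n. \tag{8}$$
The case $j=0$ is Lemma 4. Let $1\le j\le n$, and assume (8) for $j-1$.

By (A), $E:W^{j,p}(\Omega)\to W^{j-1,p}(\Omega)$ is bounded. The induction hypothesis therefore gives $\sigma=R(E\mu)\in W^{j,p}(\Omega)$, and so $e^{\pm\sigma}\in W^{j,p}(\Omega)$. By (A) and the induction hypothesis again, the map
$$g\longmapsto w=e^{\sigma}R(e^{-\sigma}Eg)$$
is bounded on $W^{j,p}(\Omega)$. Formula (4) with $c=0$ then shows that $\partial R$ and $\bar\partial R$ are bounded on $W^{j,p}(\Omega)$. With (2), this proves (8) for $j$.

Taking $j=n$, we conclude that $f=z+R\mu\in W^{n+1,p}(\Omega)$. ∎

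## 4. By-products and an example

**The operator theorems of [P1] and [P2].** *The operator $S_\Omega$ is bounded on $W^{n,p}(\Omega)$, and $I-\mu S_\Omega$ is invertible there.*

For the first claim, apply (8) with $\mu=0$, in which case $\partial R=S$. For the second, apply (8) and note that $\bar\partial R=(I-\mu S_\Omega)^{-1}$.

**A bound that does not involve $f(\Omega)$.** *With $C$ depending only on $\Omega$, $p$, $q$ and $\|\mu\|_\infty$,*
$$\|(I-\mu S_\Omega)^{-1}\|_{W^{1,p}(\Omega)\to W^{1,p}(\Omega)}\le Ce^{C\|\mu\|_{W^{1,q}(\Omega)}}\big(1+\|\mu\|_{W^{1,p}(\Omega)}\big).$$

To prove this, let $\|g\|_{W^{1,p}(\Omega)}\le1$ and take $c=0$ in Lemma 3. Write $M=1+\|\mu\|_{W^{1,p}(\Omega)}$, and let $A$ denote any quantity of the form $Ce^{C\|\mu\|_{W^{1,q}(\Omega)}}$. The pointwise bound
$$|Ev|\le C\big(|\nabla v|+|v|\,(|\nabla\mu|+|\nabla\kappa|)\big)$$
shows that $E\mu$ and $Eg$ have $L^q$ norm at most $C(1+\|\mu\|_{W^{1,q}(\Omega)})$ and $L^p$ norm at most $CM$. By (2), each of $e^{\|\sigma\|_\infty}$, $\Lambda$ and $\|w\|_\infty$ is at most $A$. By (7), the gradient
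$$\nabla w=w\,\nabla\sigma+e^\sigma\,\nabla R(e^{-\sigma}Eg)$$
has $L^p$ norm at most $AM$. Hence $(I-\mu S_\Omega)^{-1}g=(\mu w+g)/m$ has $W^{1,p}(\Omega)$ norm at most $AM$.

**Example.** Let $\Omega$ be the unit disc, $\mu=a\chi_\Omega$ with $|a|<1$, and $\kappa=-\bar z^2$. Then $f=z+a\bar z$ inside the disc and $f=z+a/z$ outside. The derivative $\partial f$ jumps from $1$ to $1-a/z^2$ across the circle. The function $e^\sigma=(1+\kappa\mu)\partial f$ equals $1-a\bar z^2$ inside and $1-a/z^2$ outside, so it is continuous and has no zeros.
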